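\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title{GIT-Stable Canonical Models of Curves of Arbitrary Genus}
\author{Claude}
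\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwegele proved that a smooth plane quartic has a GIT-stable plane model exactly when its stable reduction is non-hyperelliptic, and he obtained this model by twisting the dualizing sheaf of the stable model. We determine the correct twist for non-hyperelliptic curves of every genus and in every residue characteristic. It minimizes an explicit energy on the tropical canonical system of the dual graph, and it is found by a linear program. If the stable reduction is non-hyperelliptic, the minimizers correspond bijectively to the GIT-semistable canonical models, so a GIT-stable model exists precisely when the minimizer is unique. We assume that the components through nodes of one particular kind have gonality at least four. This assumption is empty in genus three, and four cannot be lowered to three. Already in genus four, the existence of a GIT-stable model depends on the thicknesses of the nodes.
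\end{abstract}

\section*{Introduction}

A non-hyperelliptic curve $X$ of genus $g\ge3$ over a discretely valued field acquires two kinds of distinguished models after a finite extension. One is the stable model $\X$ of Deligne and Mumford \cite{DM}, with special fiber $\Xb$. The others come from Geometric Invariant Theory (GIT): they are the closures of the canonical curve in $\PP^{g-1}$ whose special fiber has a semistable Chow point \cite{Mum}. The first kind carries the arithmetic information, and the second is given by equations, so one would like to compare them.

For $g=3$ the models of the second kind are plane quartics. Schwegele \cite{Sch} showed that a GIT-stable plane model exists if and only if $\Xb$ is non-hyperelliptic. In that case $\X$ is the minimal semistable model dominating it, and the domination map is given by the dualizing sheaf twisted along the $1$-tails. Schwegele, Stern and Wewers \cite{SSW} turned this into an algorithm, using \cite{SW,Wew}, and suggested a similar approach in higher genus. Earlier comparisons for quartics are due to Hyeon and Lee \cite{HL} in characteristic $0$, and to van Bommel, Docking, Lercier and Lorenzo Garc\'ia \cite{BDLL} for $p>7$. Chow stability of canonical curves of genus $4$ was studied by Kim \cite{Kim}, and the quotient was described in characteristic $0$ by Casalaina-Martin, Jensen and Laza \cite{CJL}.

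We carry out the comparison in arbitrary genus. Let $\Gamma$ be the dual graph of $\Xb$, metrized by the thicknesses of the nodes. A function $f$ in the tropical canonical system $\F$ of $\Gamma$ defines a twist $\LL_f$ of the dualizing sheaf on a semistable model $\X_f$. We attach to $f$ the energy
\[
E(f)=\int_{\mathbb R}\ \sum_{B}\Bigl(m_B-4+\frac{4h_B}{g}+\Bigl(1-\frac2g\Bigr)a_B\Bigr)\,dt .
\]
Here $B$ runs over the connected components of $\{f<t\}$, $h_B$ is the genus of $B$, $m_B$ is the number of its boundary points, and $a_B+m_B$ is the sum of the slopes of $f$ at these points. Our hypothesis is the following.

\begin{itemize}
\item[(G)] Whenever $\Xb$ is the union of two connected subcurves of genus at least $2$ which meet in at most three nodes, the components through these nodes have gonality at least $4$.
\end{itemize}
It always holds for $g=3$. For $g=4$ it holds unless a node separates $\Xb$ into two curves of genus $2$.

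\begin{theoremstar}
Assume \textup{(G)}. Then $E$ has a minimum on $\F$. For every minimizer $f$, the line bundle $\LL_f$ maps $\X_f$ onto a GIT-semistable canonical model of $X$, and $\X_f$ is the minimal semistable model dominating it. If $\Xb$ is non-hyperelliptic, every GIT-semistable canonical model arises in this way, and the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The minimizer of $E$ is unique up to an additive constant.
\item A GIT-stable canonical model of $X$ exists.
\end{enumerate}
\end{theoremstar}

For quartics with non-hyperelliptic reduction, the unique minimizer is Schwegele's twist (Example~\ref{ex:3}). For reductions of compact type, condition (i) says that no node cuts off a curve of genus $g/2$ or $g/4+1$ (Corollary~\ref{cor:ct}). A criterion in terms of $\Xb$ alone, as in genus $3$, does not exist in general (Example~\ref{ex:4}).

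Our method is indirect, as in Gieseker's and Caporaso's work on curves of large degree \cite{Gie,Cap}: a GIT-semistable model exists, and we exclude the wrong candidates. We compare models through the height of the Chow point \cite{Bos,Zha}, which for plane curves is essentially the stability function of \cite{SW}. The use of Clifford's theorem to bound this quantity goes back to Mumford \cite{Mum} and Xiao \cite{Xia}. Here we apply it to non-reduced curves supported on the sublevel sets of $f$.

Section~\ref{sec:1} gives the definitions, introduces a linear program that computes the minimizers, and states the theorem in full. Section~\ref{sec:2} expresses the height of the Chow point as an integral over sublevel sets. Section~\ref{sec:3} contains the proof and the applications.

\paragraph{Conventions}
The genus of a curve is its arithmetic genus, and the gonality of a component is that of its normalization. A $1$-tail is a component of genus $1$ meeting the rest of the curve in one node. Following \cite[\S2.2]{Sch}, a stable curve is \emph{hyperelliptic} if it has an involution whose quotient is a tree of smooth rational curves and which, in characteristic different from $2$, is not the identity on any component.

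\section{Statement of Main Theorem}\label{sec:1}

\subsection{Canonical Models}

\begin{setup}
The field $K$ is complete for a discrete valuation $v$ with $v(K^\times)=\mathbb Z$. Its residue field $k$ is algebraically closed, of any characteristic. The curve $X/K$ is smooth, projective, geometrically irreducible and non-hyperelliptic of genus $g\ge3$, and its stable model $\X$ exists over $\OO_K$.

All other models, and all lattices, may be defined over finite extensions of $K$, and we identify them with their base changes. Lengths and intersection numbers are normalized by $v$, and $\pi^t$ denotes an element of valuation $t\in\mathbb Q$.
\end{setup}

\begin{definition}
The \emph{canonical model} attached to a lattice $\Lambda\subset H^0(X,\omega_X)$ is the closure of $X$ in $\PP(\Lambda)$. We count canonical models by the homothety classes of their lattices. The model, or the lattice, is \emph{GIT-(semi)stable} if the cycle of the special fiber has a (semi)stable Chow point for $\mathrm{SL}_g$.
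\end{definition}

For $g=3$ these are the GIT-(semi)stable plane models of \cite{Sch}.

\subsection{The Energy on the Dual Graph}

In $\Gamma$, the edge of a node $e$ has length $d_e$, the thickness of $e$. We write $g(x)$ for the geometric genus of the component at a vertex $x$, and put $g(x)=0$ at all other points. The dual graph $\Gamma'$ of a semistable model $\X'$ arises from $\Gamma$ by subdividing edges and attaching trees.

A \emph{function} on $\Gamma'$ will always be continuous and piecewise affine, with integer slopes, rational break points and rational values at the vertices. After a subdivision, a function $f$ is affine on the edges. It then defines a line bundle $\LL_f$ on $\X'$, whose local sections are the rational sections of $\omega_{\X'}$ that are regular on $X$ and have valuation at least $f(Z)$ along each component $Z$. Its degree on the component at $x$ is
\[
\deg_f(x)=2g(x)-2+\sum(1-s),
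\]
where $s$ runs over the outgoing slopes of $f$ at $x$. Let $\F$ be the set of functions on $\Gamma$ with $\deg_f\ge0$ everywhere. For $f\in\F$, let $\X_f$ be the model obtained from $\X$ by inserting a rational component at each break point of $f$ inside an edge.

\begin{definition}
Let $f$ be a function on $\Gamma'$, and let $t<\max f$ differ from its values at vertices and break points. A \emph{well} at level $t$ is a connected component $B$ of $\{f<t\}$. Let $s_p\ge1$ be the outgoing slope at a point $p$ of its boundary $\partial B$. We put
\[
h_B=b_1(B)+\sum_{x\in B}g(x),\qquad m_B=\#\partial B,\qquad a_B=\sum_{p\in\partial B}(s_p-1).
\]
The \emph{energy} $E(f)$ of $f\in\F$ is the integral in the introduction. Its integrand vanishes for $t>\max f$.
\end{definition}

Summing the degrees over a well gives
\begin{equation}\label{eq:deg}
\sum_{x\in B}\deg_f(x)=2h_B-2-a_B .
\end{equation}

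\subsection{Packings of Subcurves}

For a subcurve $B\subset\Xb$, let $\partial B$ be the set of nodes joining it to the rest of $\Xb$. We again write $m_B=\#\partial B$, and $h_B$ for the genus if $B$ is connected.

\begin{definition}
A \emph{simple twist} is a connected proper subcurve $B$ with $h_B\ge1$. Its weight is
\[
w(B)=4-m_B-4h_B/g .
\]
If $m_B=1$ and $h_B\ge2$, there is also a \emph{double twist} on $B$, of weight $w(B)+1-4(h_B-1)/g$.

A \emph{packing} assigns a rational number $\lambda\ge0$ to each twist, in such a way that for every node $e$ the numbers of the twists with $e\in\partial B$ add up to at most $d_e$. It is \emph{optimal} if its total weight $\sum\lambda\cdot(\text{weight})$ is maximal. We denote this maximum by $\mu$.

A packing is \emph{nested} if any two subcurves in its support are nested or have no common component, and the node of a double twist in the support is not a boundary node of a strictly smaller subcurve in the support.
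\end{definition}

By linear programming duality, there are numbers $y_e\ge0$ with
\begin{equation}\label{eq:dual}
\sum_e y_ed_e=\mu,\qquad \sum_{e\in\partial B}y_e\ \ge\ \text{the weight of each twist on }B .
\end{equation}
We fix such numbers. Note that a double twist $S$ in an optimal packing satisfies $4(h_S-1)\le g$, since otherwise the simple twist on $S$ would be better.

\begin{lemma}\label{lem:pack}
A nested optimal packing exists. Under \textup{(G)}, every nested optimal packing gives a function $f\in\F$ with $E(f)=-\mu$, and different packings give functions that do not differ by a constant.
\end{lemma}

\begin{proof}
Among the optimal packings, minimize first $\sum\lambda\, m_B$ and then $\sum\lambda\,|B|\,|B^c|$, where $|\cdot|$ counts components. We exclude each failure of nestedness by moving a small amount of $\lambda$ to other twists.

Let $S$ be a double twist in the support. Let $B\not\supset S$ be a member of the support that contains the component of $S$ at $\partial S$. If $B\subset S$, then $m_B\ge2$, so $w(B)\le2-4/g$. This is at most the weight of $S$, and we replace $B$ by $S$. Otherwise $B$ has $j\ge1$ boundary nodes inside $S$, and if $j=1$ then $h_{B\cap S}\ge1$ by stability. The twist $B$ is not double, as that would give $h_B+h_S\ge g+1$. Since
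\[
w(B\cup S)-w(B)=j-4(h_S-h_{B\cap S})/g\ge0,
\]
we replace $B$ by $B\cup S$, which we omit if it is all of $\Xb$. Both replacements lower $\sum\lambda\, m_B$. So no such $B$ exists.

Next let $A,B$ be simple twists in the support which share a component and are not nested. Extend $w$ to all subcurves, additively over connected components. If $C$ has $c$ connected components, then
\[
w(C)=(4-4/g)\,c-(1-2/g)\,m_C-(2/g)\deg\omega_{\Xb}|_C .
\]
A connected subcurve which is not a twist has $w\le0$, unless it is a smooth rational component with three nodes. We call the latter a \emph{line}; it has $w=1$. Consider the following three replacements, in which we discard whatever is not a twist. None of them increases the load on any node.

\emph{Replace $A,B$ by $A\cup B$ and the $c$ connected components of $A\cap B$.} Before discarding, the weight grows by at least $(4-4/g)(c-1)$. If $c\ge2$, this exceeds the loss, which is at most $c$. If $c=1$ and $A\cap B$ is not a line, nothing is lost and $\sum\lambda|B||B^c|$ drops. Hence $A\cap B$ is a line $Y$.

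\emph{Replace $A,B$ by the $c\ge2$ connected components of $A\setminus B$ and of $B\setminus A$.} Before discarding, the weight grows by at least $4/g+(4-4/g)(c-2)$. Hence $c=2$ and one of the two, say $A\setminus B$, is a line. As $h_A\ge1$, it meets $Y$ in two nodes. So $B'=B\setminus A$ meets $Y$ once, and $w(B')=w(B)+1$.

\emph{Replace $A,B$ by $A$, $B'$ and $A\cup B$, each with half the amount.} Since $w(A\cup B)\ge w(A)+w(B')-2$, the weight does not decrease, while $\sum\lambda\,m_B$ drops. This contradiction shows that the packing is nested.

Now take any nested optimal packing. At a vertex $Z$ put $f(Z)=-\sum\lambda$, summing over the twists containing $Z$ and counting double twists twice. Along an edge from $Z$ to $Z'$, let $f$ first climb through the twists containing $Z$ but not $Z'$, from the smallest to the largest. It does so for length $\lambda$, with slope $2$ for a double twist (which comes first) and slope $1$ for a simple twist. Then $f$ is constant on the unused length, and descends to $Z'$ in the same manner. The wells of $f$ are the twists in the support, and they occupy level intervals of length $\lambda$ or $2\lambda$. So $f$ determines the packing, and $E(f)=-\mu$.

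It remains to check $\deg_f\ge0$. The function is concave on edges. At a vertex all outgoing slopes are at most $1$, except for at most one slope $2$, and in that case $g(Z)\ge2$ by (G). So $\deg_f(Z)<0$ would force $g(Z)=0$, with all slopes equal to $1$ except for at most one slope $0$. Let $B$ be the smallest twist in the support containing $Z$. Since $h_B\ge1$, the edge of slope $0$ exists and joins $Z$ to $B\setminus Z$. This edge has unused length, and $w(B\setminus Z)>w(B)$, contradicting optimality.
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
Assume \textup{(G)}.
\begin{enumerate}
\item The minimum of $E$ on $\F$ is $-\mu$. For every minimizer $f$, the bundle $\LL_f$ is globally generated and maps $\X_f$ onto a GIT-semistable canonical model $\Y_f$. The map contracts exactly the components with $\deg_f=0$, and $\X_f$ is the minimal semistable model dominating $\Y_f$. The model $\Y_f$ determines $f$ up to a constant.
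\item If $\Xb$ is non-hyperelliptic, we obtain bijections between nested optimal packings, minimizers of $E$ up to constants, and GIT-semistable canonical models. A GIT-stable canonical model exists if and only if these sets have exactly one element.
\end{enumerate}
\end{theorem}

In particular, the stable model dominates $\Y_f$ if and only if $f$ is affine on every edge.

\section{Wells and the Chow Point}\label{sec:2}

This section does not use (G).

\subsection{The Stability Function}

For $\zeta\in H^0(X,\omega_X)$, let $\ell_\zeta(Z)$ be the valuation of $\zeta$, as a section of $\omega_{\X'}$, along a component $Z$. On the annulus of an edge, with coordinate $z$, we can write $\zeta=\sum c_iz^i\,dz/z$. At the point $x=v(z)$ of the edge we then have $\ell_\zeta(x)=\min_i(v(c_i)+ix)$. Thus $\ell_\zeta$ is a function which is concave on edges. For any function $f$ we put
\[
\Lambda(f)=H^0(\X',\LL_f)=\{\zeta\mid \ell_\zeta\ge f\}.
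\]

Conversely, let $\Lambda$ be a lattice. Let $\X'$ be the minimal semistable model dominating its canonical model \cite[Theorem 2.3]{Liu06}. The pullback of $\OO(1)$ is $\LL_{f_\Lambda}$, where $f_\Lambda=\min_{\zeta\in\Lambda}\ell_\zeta$ on $\Gamma'$. We have $\deg_{f_\Lambda}\ge0$ and $\Lambda\subset\Lambda(f_\Lambda)$. By minimality, the leaves of the trees in $\Gamma'\setminus\Gamma$ have positive degree. Hence
\begin{equation}\label{eq:tree}
f_\Lambda\text{ increases away from }\Gamma\text{ with slopes at least }2.
\end{equation}

Let $\deg\Lambda$ be the index of $\Lambda$ relative to $H^0(\X,\omega_\X)$, counted positively for larger lattices. Write $\LL^2$ for $(\LL-\omega_\X)\cdot(\LL+\omega_\X)$, computed on any model dominating $\X$ on which $\LL$ is defined. The first factor is a vertical divisor. The number
\[
\Psi(\Lambda)=\LL_{f_\Lambda}^2-(4-4/g)\deg\Lambda
\]
depends only on the homothety class of $\Lambda$. The next proposition collects known facts.

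\begin{proposition}\label{prop:git}
\begin{enumerate}
\item GIT-semistable lattices exist, and they are exactly the minimizers of $\Psi$. A lattice is GIT-stable if and only if it is the only minimizer up to homothety.
\item Let $\Lambda$ be GIT-semistable, and let $W\subset\Lambda\otimes k$ have codimension $n$, with $0<n<g$. Let $d$ be the total degree of the components on which $W$ vanishes. Let $J$ be the degree of the base divisor of $W$ on the normalizations of the other components. Then
\begin{equation}\label{eq:mum}
2d+J\le(4-4/g)\,n .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The canonical curve is linearly stable by Clifford's theorem, hence Chow stable \cite[Theorem 4.12]{Mum}. Existence is then semistable reduction in GIT (\cite[Lemma 5.3]{Mum}, \cite[Proposition 2]{Bur}). The Chow form is a polynomial of total degree $4g-4$ in two sections. By its description through the Deligne pairing \cite[\S1]{Zha}, the least valuation of its coefficients in a basis of $\Lambda$ is $-\LL_{f_\Lambda}^2$ plus a constant. Any two lattices have bases $(\zeta_i)$ and $(\pi^{w_i}\zeta_i)$. Along the lattices $(\pi^{uw_i}\zeta_i)$, the function $\Psi$ is therefore convex and piecewise affine in $u$. Its right derivative at $0$ is the Hilbert--Mumford weight of the special cycle for the weights $(w_i)$. This gives (a).

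Part (b) is Mumford's criterion \cite[Theorem 2.9]{Mum} for the weights $0$ on $W$ and $1$ on a complement. The multiplicity occurring there equals $2d+J$; see \cite[\S2]{LW}.
\end{proof}

\begin{lemma}\label{lem:gon}
Let $\Lambda$ be GIT-semistable, and let $Z$ be a component of gonality at least $4$. Then $Z$ is not contracted, and the map from its normalization to $\PP^{g-1}_k$ does not factor through $\PP^1_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:mum} with $n=1$, the special cycle has multiplicity at most $3$ at every point. So if $Z$ is not contracted, it has degree at most $3$ over its image, and the map cannot factor through $\PP^1_k$.

Suppose $Z$ is contracted to a point $Q$. Choose $\eta\in\Lambda$ not vanishing at $Q$, and a general $\zeta\in\Lambda$ vanishing at $Q$. On the points of $X$ specializing to $Q$, the function $\zeta/\eta$ takes each value at most three times. For suitable constants $c,c'$, the function $(\zeta/\eta-c)/c'$ has non-constant reduction on $Z$. This reduction has degree at most $3$, a contradiction.
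\end{proof}

\subsection{Clifford's Inequality for Wells}

Let $f$ be a function and $t\in\mathbb Q$. Extend the field, subdivide, and rescale $v$ so that $\X'$ is regular with smooth components, a uniformizer $\varpi$ has valuation $1$, the numbers $t$ and $f(Z)$ are integers, and no edge has one end below $t$ and the other above $t$. We use this normalization whenever we work at a single level.

A \emph{closed well} at level $t$ is a connected component $B$ of the union of the components with $f\le t$. Its boundary nodes $p$ lie on components of level $t$. We define its genus $h$, the slopes $s_p$ and the number $a$ as before. Put
\[
D=\sum_{Z\subset B}(t+1-f(Z))\,Z,\qquad \omega_D=\omega_{\X'}(D)|_D,\qquad A=\sum_p(s_p-1)\,p .
\]
The curve $D$ is Gorenstein with dualizing sheaf $\omega_D$, and it is smooth at the points $p$. For $\zeta\in\Lambda(f)$, the form $\varpi^{-t-1}\zeta$ restricts to a section of $\omega_D(-A)\simeq\LL_f|_D$, which we also call $\zeta$.

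Let $N$ be the image of $H^0(\omega_D)$ in $H^0(\omega_D|_B)$. For an effective divisor $A'$ supported on the boundary nodes, let $r(A')$ be the rank of $N\to\omega_D|_{A'}$. Let $U(A')\subset\OO_D(A')/\OO_D$ be the space of polar parts of the sections of $\OO_D(A')$.

\begin{lemma}\label{lem:cliff}
\begin{enumerate}
\item We have $\dim N=h$, and $H^0(\omega_{\X'}(D))\to H^0(\omega_D)$ is surjective.
\item We have $r(A')=\deg A'-\dim U(A')$.
\item If $f=f_\Lambda$ and $A'\le A$, then $r(A')\ge\frac12\deg A'$.
\item Suppose $r(A')=\frac12\deg A'$, and let $\eta\in H^0(\omega_D)$ have order exactly $A'$ at the boundary nodes. Then $U(A')$ is stable under multiplication by $\zeta/\eta$ for all $\zeta\in H^0(\omega_D(-A'))$. It has non-zero projection at every point of $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of $H^0(\omega_D)\to N$ is $H^0(\omega_{D-B})$. Multiplication by $\varpi$ gives an exact sequence $0\to\OO_{D-B}\to\OO_D\to\OO_B\to0$, which remains exact on global sections because $H^0(\OO_B)=k$. By duality, $\dim N=h^1(\OO_D)-h^1(\OO_{D-B})=h$. Surjectivity holds because $H^1(\omega_{\X'})$ is torsion-free.

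(b) By duality, $U(A')$ is the annihilator of $H^0(\omega_D)$ under the residue pairing at $A'$.

(c) A section $\zeta\in H^0(\omega_D(-A'))$ defines a symmetric form $\langle\varphi,\varphi'\rangle_\zeta=\sum_p\Res_p(\varphi\varphi'\zeta)$ on $\OO_D(A')/\OO_D$. The subspace $U(A')$ is totally isotropic, since $\varphi'\zeta\in H^0(\omega_D)$ for global $\varphi'$. If $\zeta$ has order exactly $A'$, the form is non-degenerate, and (b) gives the bound. In general, let $A''\ge A'$ be the order at the boundary nodes of a general section of $\omega_D(-A')$. It is at most $A$, because $\Lambda$ generates $\LL_f$. Then $r(A')=r(A'')\ge\frac12\deg A''$.

(d) Here $U(A')$ is its own orthogonal complement for $\langle\,,\rangle_\eta$, and it is isotropic for $\langle\,,\rangle_\zeta$. This gives the first claim. If its projection at a point were zero, its orthogonal complement would contain all polar parts at that point, which is absurd.
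\end{proof}

\subsection{The Level Formula}

A well $B$ at a rational level $t$ determines a closed well. The latter ends in a rational component $Y_p$ for each $p\in\partial B$, and we write $p$ also for the boundary node on $Y_p$. Put
\[
A_\theta=\sum_p\lfloor\theta s_p\rfloor\,p\quad(0\le\theta<1),\qquad \bar r_B=\int_0^1r(A_\theta)\,d\theta .
\]
Note that $\int_0^1\deg A_\theta\,d\theta=a_B/2$.

\begin{proposition}\label{prop:level}
For every function $f$ on $\Gamma'$,
\[
\LL_f^2-\Bigl(4-\frac4g\Bigr)\deg\Lambda(f)
=\int\sum_B\Bigl(m_B-4+\frac{4h_B}g-a_B+\Bigl(4-\frac4g\Bigr)\bar r_B\Bigr)dt-\operatorname{length}(\Gamma'\setminus\Gamma).
\]
The sum is over the wells at level $t$, and it is a step function of $t$.
\end{proposition}

\begin{proof}
We may assume $\max f=0$. Then $\LL_f=\omega_{\X'}(F)$, where $F$ is the vertical divisor of $-f$. We have
\[
F^2=-\int\sum_B(a_B+m_B)\,dt,\qquad F\cdot\omega_{\X'}=\int\sum_B(2h_B-2+m_B)\,dt,
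\]
and $\omega_{\X'}^2=-\operatorname{length}(\Gamma'\setminus\Gamma)$. So it suffices to prove
\begin{equation}\label{eq:vol}
\deg\Lambda(f)=\int\sum_B(h_B-\bar r_B)\,dt .
\end{equation}
Put $\Lambda_t=\Lambda(\min(f,t))$ and $\nu(t)=\deg\Lambda_t+gt$. Then $\nu(t)=0$ for $t\le\min f$, and $\nu(0)=\deg\Lambda(f)$.

Let $t_0<t_1$ be consecutive values of $f$ at vertices or break points. Subdivide so that each edge meeting $f^{-1}(t_0,t_1)$ runs from level $t_0$ to level $t_1$. On such an edge, of slope $s$, expand $\zeta=\sum c_iz^i\,dz/z$ with $v(z)=0$ at the lower end. By concavity of $\ell_\zeta$, for $t\in[t_0,t_1]$ the lattice $\Lambda_t$ is defined by:
\begin{itemize}
\item $\ell_\zeta\ge t$ at the vertices of level at least $t_1$;
\item $v(c_i)\ge\theta t_0+(1-\theta)t$ on these edges, for $0<i<s$ and $\theta=i/s$;
\item $\ell_\zeta\ge f$ at the vertices of level at most $t_0$.
\end{itemize}
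These are finitely many conditions $v(\xi_j(\zeta))\ge\alpha_j+(1-\theta_j)t$ on linear forms $\xi_j$, with $\theta_j=0$ in the first group and $\theta_j=1$ in the last. Hence
\[
\deg\Lambda_t=\min_{\#I=g}\Bigl(v(\det\xi_I)-\sum_{j\in I}\bigl(\alpha_j+(1-\theta_j)t\bigr)\Bigr).
\]
The minimum is attained for those $I$ for which the rescaled forms $\xi_j$ reduce to a basis of $(\Lambda_t\otimes k)^\vee$. So $\nu$ is continuous and piecewise affine, and away from its break points $\nu'(t)=\sum_{j\in I}\theta_j$ for every such $I$. Choose $I$ greedily, by increasing $\theta_j$. Then $\nu'(t)=\int_0^1\dim V_\theta\,d\theta$, where $V_\theta\subset\Lambda_t\otimes k$ is the common kernel of the forms with $\theta_j\le\theta$.

The space $V_0$ consists of the sections vanishing on all components of level greater than $t$. Division by $\varpi^{t+1}$ identifies it with $\bigoplus_BN_B$, by Lemma~\ref{lem:cliff}(a). Under this identification $V_\theta$ consists of the sections vanishing on the divisors $A_\theta$. So $\dim V_\theta=\sum_B(h_B-r(A_\theta))$, which proves \eqref{eq:vol}.
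\end{proof}

\begin{corollary}\label{cor:upper}
For $f\in\F$ we have $\Psi(\Lambda(f))\le E(f)$. If equality holds, $\LL_f$ is globally generated.
\end{corollary}

\begin{proof}
Let $\Lambda=\Lambda(f)$. On a common model, $\LL_f=\LL_{f_\Lambda}(G)$ with $G$ effective and vertical. Both bundles have non-negative degree on every component, so
\[
\LL_f^2-\LL_{f_\Lambda}^2=G\cdot\LL_f+G\cdot\LL_{f_\Lambda}\ge0 .
\]
The inequality now follows from Proposition~\ref{prop:level} and $\bar r_B\le a_B/2$. In case of equality both terms on the right vanish, so $G^2=0$ and $G$ is a multiple of the special fiber. Since $G\cdot\LL_f=0$, we get $G=0$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:3}

We now assume (G). Call a node \emph{essential} if it is one of the nodes considered in (G). In the next two subsections $\Lambda$ is a GIT-semistable lattice, $V=\Lambda\otimes k$, and $f=f_\Lambda$. We first bound the slopes of $f$ at essential nodes, and then show that $\Psi(\Lambda)\ge-\mu$.

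\subsection{Slopes at Essential Nodes}

\begin{proposition}\label{prop:slope}
Let $e$ be an essential node joining $Z$ and $Z'$. Suppose that a well contains $Z$ but not $Z'$, and has slope at least $2$ at its boundary point on $e$. Then this is its only boundary point, and the slope is $2$.
\end{proposition}

\begin{proof}
By concavity, $f$ leaves $Z$ along $e$ with some slope $s\ge2$. Let $B$ be the closed well at level $t=f(Z)$ which contains $Z$. It does not contain $Z'$. Put $n=\dim V|_B$ and $d=\deg\LL_f|_B=2h-2-a$. The space $V|_B$ lies in the subspace $N(-A)\subset N$ of sections vanishing on $A$. By Lemma~\ref{lem:cliff},
\begin{equation}\label{eq:n}
n\le h-r(A)\le d/2+1 .
\end{equation}

\emph{Step 1: we have $2n\le d+1$.} Otherwise $V|_B=N(-A)$ and $r(A)=a/2$. Let $\eta\in\Lambda$ be general. By Lemma~\ref{lem:cliff}(d), the projection of $U(A)$ to the polar parts on $Z$ is non-zero, and the commuting operators $\zeta/\eta$, for $\zeta\in\Lambda$, act on it. Choose $\varphi\in H^0(\OO_D(A))$ whose polar part on $Z$ is a common eigenvector. Its eigenvalue is a linear form on $V|_Z$.

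Let $\zeta\in\Lambda$ have eigenvalue $0$, and choose $\varphi'\in H^0(\OO_D(A))$ with the same polar part along $A$ as $(\zeta/\eta)\varphi$. Then $\varphi'$ is constant on $Z$. Moreover $\varphi\zeta-\varphi'\eta$ is a section of $\omega_D(-A)$, so its restriction to $B$ lies in $V|_B$. Hence $(\varphi\zeta)|_Z\in V|_Z$.

Thus the non-constant function $\varphi|_Z$ multiplies a hyperplane of $V|_Z$ into $V|_Z$. By induction on $j$, the elements $\zeta\in V|_Z$ with $\varphi\zeta,\dots,\varphi^j\zeta\in V|_Z$ form a subspace of codimension at most $j$. So $V|_Z$ has a basis $\zeta,\varphi\zeta,\varphi^2\zeta,\dots$, and $Z\to\PP^{g-1}_k$ factors through $\varphi$. This contradicts Lemma~\ref{lem:gon}.

\emph{Step 2: $B$ has only one boundary node.} Let $W$ be the kernel of $V\to V|_B$. By Step 1, the right side of \eqref{eq:mum} is less than $2d+2$. So $W$ vanishes on no component of positive degree outside $B$, and $J\le1$.

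Let $B^+$ be the largest connected curve consisting of $B$ and contracted components. Then $W$ vanishes on $B^+$, and each boundary node of $B^+$ contributes to $J$. By Lemma~\ref{lem:gon}, $B^+$ does not contain $Z'$. Hence $B^+$ has exactly one boundary node $p$, this node lies on the edge $e$, and $W$ has a simple base point there. In particular $e$ is separating, and $B^+$ is everything on the side of $p$ containing $Z$.

Consider the connected component of $Z$ in the complement in $\Gamma'$ of the open edge $e$. Suppose that the maximum of $f$ on it exceeds $t$. A connected component of the locus where this maximum is attained has only negative outgoing slopes. It has positive degree, by stability of $\Xb$ and \eqref{eq:tree}. This is impossible in $B^+\setminus B$. So $B$ has only one boundary node.

In the same way, no tree is attached to $e$ between $Z$ and $p$, so the slope there is constantly $s$. Thus $B^+$ is itself a closed well, with the same $h$, $d$ and $n$ as $B$.

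\emph{Step 3: we have $s=2$.} We apply Lemma~\ref{lem:cliff} to $B^+$. Inequality \eqref{eq:mum} gives $2n\ge d+1=2h-s$, so $r((s-1)p)\le s/2$ by \eqref{eq:n}. Choose $\zeta\in\Lambda$ whose reduction lies in $W$ and has a simple zero at $p$ on the next component. Then $\varpi^{-1}\zeta$ gives a section of $\omega_D$ of order exactly $s-2$ at $p$. Hence $r((s-2)p)\le(s-2)/2$, and equality holds by Lemma~\ref{lem:cliff}(c).

By Lemma~\ref{lem:cliff}(d), the space $U((s-2)p)$ is stable under $\eta/(\varpi^{-1}\zeta)$, which is a uniformizer at $p$ for general $\eta\in\Lambda$. If $s>2$, it therefore contains a simple pole. Then $r(p)=0$, contradicting Lemma~\ref{lem:cliff}(c). So $s=2$.

The given well thus has slope $2$ from $Z$ up to its boundary point on $e$. By \eqref{eq:tree}, a tree attached in between would lower this slope. So there are no other boundary points.
\end{proof}

\subsection{The Lower Bound}

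The first lemma will settle the cases of equality.

\begin{lemma}\label{lem:hyp}
Let $B$ be a well of genus $h\ge2$ at a rational level, with $a_B=2h-2$. Assume that either $\partial B=\{p\}$ and $r(2p)=1$, or $\partial B=\{p,p'\}$, $s_p=s_{p'}$ and $r(p+p')=1$. Assume also that either $\Gamma\subset B$, or $\Gamma\setminus B$ is connected of genus at most $1$ and contains $\partial B$. Then $\Xb$ is hyperelliptic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cliff}(b) and (c), there is a function $\varphi$ on $D$ with polar divisor $2p$, respectively $p+p'$. By \eqref{eq:deg}, a general $\eta\in\Lambda$ generates $\LL_f$ along the closed well. Lift $\varphi\eta\in H^0(\omega_D)$ to a global form and divide by $\varpi^{-t-1}\eta$. The result is a rational function $u$ which is regular near the components of level less than $t$, and which restricts to $\varphi$ on the end components $Y_p$.

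Contract the components of level less than $t$ in the well to a point $Q$ of a normal model $\Y$ \cite[Theorem 8.3.36]{Liu}, over a valuation ring $\OO$. After we subtract a constant, $u$ vanishes on the special fiber at $Q$ to total order at most $2$. Since $h>0$, the order is exactly $2$. So $\widehat\OO_{\Y,Q}$ is free of rank $2$ over $\OO[[u]]$.

The fiber over $Q$ of the minimal semistable model dominating $\Y$ is a stable curve $T$ of genus $h$, with one or two marked points. The exceptional fiber of a normal modification of $\Spec\OO[[u]]$ is a tree of rational curves. As $h>0$, the quadratic extension is therefore not purely inseparable. Its involution acts on $T$, because the minimal semistable model is obtained canonically from the minimal desingularization \cite[Proposition 2.14]{Liu06}. The quotient of $T$ is a rational tree, and the marked point is fixed, or the two marked points are exchanged. If $\operatorname{char}k\ne2$, the involution is tame. Since the special fiber is reduced, it is then not the identity on any component.

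The curve $\Xb$ is obtained from $T$ in one of three ways: by forgetting the marked points and stabilizing, by identifying the two marked points, or by attaching a stable pointed curve of genus $1$ at the marked points. A curve of the last kind has an involution with rational tree quotient which is non-trivial on each component, and which fixes its one marked point or exchanges its two. This is immediate from the list of these curves in \cite[\S2.3]{Sch}. In every case we obtain a hyperelliptic involution of $\Xb$.
\end{proof}

We say that a well \emph{is a twist} if it consists of the graph of a simple or double twist together with initial segments of its boundary edges, and its boundary slopes are $1$ or $2$ respectively.

\begin{proposition}\label{prop:lower}
We have $\Psi(\Lambda)\ge-\mu$. If equality holds and $\Xb$ is non-hyperelliptic, then $\Gamma'=\Gamma$ and every well is a twist.
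\end{proposition}

\begin{proof}
Let $B$ be a well; we drop it from the notation $h,m,a,\bar r$. By \eqref{eq:deg} we have $a\le2h-2$, so $h\ge1$. Let $\delta$ be the measure of the set of $\theta$ for which $\deg A_\theta$ is odd. Lemma~\ref{lem:cliff}(c) gives
\begin{equation}\label{eq:r}
\bar r\ge a/4+\delta/2 .
\end{equation}
Let $s$ be one of the boundary slopes. For $\theta\in(0,1-1/s)$, outside a set of measure at most $(a-s+1)/s$, we have $\deg A_{\theta+1/s}=\deg A_\theta+1$. One of these two degrees is then odd. Hence $2\delta\ge(2s-2-a)/s$, and so
\begin{equation}\label{eq:par}
\delta\ge(s-h)/s .
\end{equation}

For a boundary point $p$, put $y_p=y_e$ if $p$ lies on the edge $e$ of $\Gamma$, and $y_p=-1$ if $p\notin\Gamma$. As $t$ increases, $p$ moves with speed $1/s_p$. Therefore $\Lambda\subset\Lambda(f)$, Proposition~\ref{prop:level}, \eqref{eq:dual}, \eqref{eq:tree} and \eqref{eq:r} give
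\[
\Psi(\Lambda)+\mu\ge\int\sum_B\eps(B)\,dt,\qquad
\eps(B)=m-4+\frac{4h-a}g+\Bigl(2-\frac2g\Bigr)\delta+\sum_p\frac{y_p}{s_p}.
\]
We show that $\eps(B)\ge0$. Let $m'$ be the number of boundary points on $\Gamma$.

\emph{Case 1: $m'\ge4$, or $m'=3$ and $2h+2>g$.} Then $\eps(B)\ge m'-4+(2h+2)/g>0$.

\emph{Case 2: $m=m'=1$ and $s_p=2$.} Then $B$ is a double twist, $\delta=1/2$, and $2\eps(B)=y_p-4+(8h-4)/g\ge0$ by \eqref{eq:dual}.

\emph{Case 3: all other wells.} Consider the connected components $R$ of $\Gamma'\setminus B$. Let $R$ have genus $h_R$ and $m_R$ boundary points, which contribute $a_R$ to $a$. We call $R$ \emph{small} if $m_R\le2$ and $h_R\le1$. If $h=1$, we require in addition that $h_R=0$.

All boundary slopes of a component $R$ which is not small are equal to $1$. For $h=1$ this holds because $a=0$. For $h\ge2$ we have $h_R\ge2$, since $m_R=3$ implies $h_R=g-2-h\ge h$. So the boundary of $R$ lies on essential nodes, and Proposition~\ref{prop:slope} applies.

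The union of $B$ and the small components corresponds to a connected subcurve $B_0\subset\Xb$ of genus $h+\sum_R(h_R+m_R-1)$. Consequently
\[
\eps(B)=\Bigl(\sum_{e\in\partial B_0}y_e-w(B_0)\Bigr)+\Bigl(2-\frac2g\Bigr)\delta
+\sum_{R\text{ small}}\Bigl(m_R-\frac{4(h_R+m_R-1)+a_R}g+\sum_{p\in\partial R}\frac{y_p}{s_p}\Bigr).
\]
The first bracket is non-negative by \eqref{eq:dual}, and it is zero if $B_0=\Xb$.

Let $s$ be the largest boundary slope of a small $R$. The table gives a lower bound $\beta_R$ for the term of $R$. In the third and fourth rows we apply \eqref{eq:dual} to the simple twist $R$, and in the fourth we also use $a_R\le2g-6$. The last column is $\beta_R+(2-2/g)(s-h_{\max})/s$, where $h_{\max}=g-(h_R+m_R-1)\ge h$.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
(m_R,h_R)&h_{\max}&\beta_R&\text{with \eqref{eq:par}}\\\hline
(1,0)&g&\dfrac{(s-1)(g-s)}{gs}&\dfrac{(s-g)(2g-1-s)}{gs}\\
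(2,0)&g-1&\dfrac{2g-4-a_R}{g}&\text{not needed}\\
(1,1)&g-1&\dfrac{(g-s)(s+3)-4}{gs}&\dfrac{(s-g+2)(2g-3-s)}{gs}\\
(2,1)&g-2&\dfrac{2(g-2-s)}{gs}&\dfrac{(2g-4)(s-g+2)}{gs}
\end{array}
\]
In the second row $\beta_R\ge0$. In the other rows $\beta_R<0$ only if $s>h_{\max}$. Since $a\le2h-2$, this happens for at most one $R$, and $s\le2h_{\max}-1$. For that $R$ the last column is non-negative. By \eqref{eq:par} we conclude that $\eps(B)\ge0$. This proves $\Psi(\Lambda)\ge-\mu$.

Suppose that equality holds. Then $\eps(B)=0$ for all wells, so Case 1 does not occur. Moreover \eqref{eq:r} is an equality at all but finitely many rational levels. Consider a well in Case 3 at such a level, and assume that it has a small component $R$.

If some $\beta_R$ is negative, the last column vanishes for it. So we are in the first or third row, with $s=2h_{\max}-1$. If no $\beta_R$ is negative, then $\delta=0$ and all the bounds $\beta_R$ are attained and equal to $0$. By \eqref{eq:par}, all slopes are then at most $h$. The table leaves three possibilities: two trees with slope $g$ each (a single one would give $\delta>0$), one $R$ of type $(2,0)$ with $a_R=2g-4$, or one $R$ of type $(2,1)$ with $a_R=2g-6$.

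In all these cases $h=h_{\max}$ and $a=2h-2$, and there are no further components of $\Gamma'\setminus B$. The well has either one boundary point, or two of equal slope. Equality in \eqref{eq:r} gives $r(A_\theta)=1$ when $\deg A_\theta=2$. By Lemma~\ref{lem:hyp}, $\Xb$ is hyperelliptic.

So if $\Xb$ is non-hyperelliptic, there are no small components. No well then has a boundary point outside $\Gamma$. Hence $\Gamma'=\Gamma$ by \eqref{eq:tree}, and every well is a twist.
\end{proof}

\subsection{From Minimizers to GIT-Semistable Models}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) For every $f\in\F$, Propositions~\ref{prop:git} and~\ref{prop:lower} and Corollary~\ref{cor:upper} give
\[
-\mu\le\min\Psi\le\Psi(\Lambda(f))\le E(f).
\]
By Lemma~\ref{lem:pack}, $E$ attains the value $-\mu$. So $\min E=\min\Psi=-\mu$. For a minimizer $f$, the lattice $\Lambda(f)$ is therefore GIT-semistable, and $\LL_f$ is globally generated by Corollary~\ref{cor:upper}. In particular $f=f_{\Lambda(f)}$, so the model determines $f$ up to a constant.

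The morphism given by $\LL_f$ contracts exactly the components of degree $0$. The components inserted at break points have positive degree. Any semistable model dominating $\Y_f$ contains them and dominates $\X$, so it dominates $\X_f$.

(b) Let $\Lambda$ be GIT-semistable. By Proposition~\ref{prop:lower}, $f=f_\Lambda$ lies in $\F$ and its wells are twists. Assign to each twist the distance travelled by a boundary point of the corresponding wells. This is a packing of total weight $-E(f)$. It is nested, because wells are nested or disjoint and $f$ is concave on edges, and it gives back $f$ up to a constant.

Every well has $a_B\le1$, so $\bar r_B=a_B/2$ by Lemma~\ref{lem:cliff}(c). Proposition~\ref{prop:level} now yields
\[
-\mu=\Psi(\Lambda)=E(f)+(4-4/g)\bigl(\deg\Lambda(f)-\deg\Lambda\bigr).
\]
Since $E(f)\ge-\mu$ and $\Lambda\subset\Lambda(f)$, the packing is optimal and $\Lambda=\Lambda(f)$. Thus the composite of the injective maps from Lemma~\ref{lem:pack} and from (a) is surjective, and both are bijections. The last assertion follows from Proposition~\ref{prop:git}(a).
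\end{proof}

\subsection{Applications}

By (a) and Proposition~\ref{prop:git}, two different nested optimal packings rule out a GIT-stable model, whether or not $\Xb$ is hyperelliptic.

\begin{example}[Plane quartics]\label{ex:3}
Let $g=3$, and suppose first that $\Xb$ has no separating pair of non-separating nodes. This holds if $\Xb$ is non-hyperelliptic \cite[\S2.3]{Sch}. The twists of non-negative weight are the $1$-tails $T_i$, of weight $5/3$, and the complements of one or two $1$-tails, of weights $1/3$ and $2/3$. The only optimal packing gives each $T_i$ the thickness $d_i$ of its node. Hence $\X_f=\X$ and $\LL_f=\omega_\X(\sum d_iT_i)$. For non-hyperelliptic $\Xb$ we recover Schwegele's GIT-stable model and its domination by $\X$. For hyperelliptic $\Xb$, the special fiber of $\Y_f$ is a double conic \cite[\S\S2.4, 3.3]{Sch}.

If there is a separating pair, it is unique, and both of its sides have weight $2/3$. Adding either side to the $1$-tails gives a nested optimal packing, so there is no GIT-stable model.
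\end{example}

\begin{corollary}\label{cor:ct}
Let $\Xb$ be of compact type, and suppose that each component is a $1$-tail or has gonality at least $4$. For a node $e$, let $B_e$ be a side of genus $h_e\le g/2$. Then $X$ has a GIT-stable canonical model if and only if $h_e\notin\{g/2,\ g/4+1\}$ for all $e$. In that case the model is defined over $K$, the stable model is the minimal semistable model dominating it, and the domination map is given by
\[
\omega_\X\Bigl(\sum_es_ed_eB_e\Bigr),\qquad
s_e=\begin{cases}2&\text{if }2\le h_e<g/4+1,\\ 1&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
The curve $\Xb$ is non-hyperelliptic and satisfies (G). Each $B_e$ has weight $3-4h_e/g\ge1$, while a twist with several boundary nodes has weight less than $2$. So the optimal packings are those which fill each edge $e$ with twists of maximal weight among the twists with boundary $\{e\}$. There is exactly one such twist, namely the stated one, unless $h_e=g/2$ or $h_e=g/4+1$. All these packings are nested, because sides of genus at most $g/2$ are nested or have no common component.
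\end{proof}

\begin{example}[Dependence on the thicknesses]\label{ex:4}
Let $\Xb$ consist of elliptic curves $T,Z$ and a smooth rational curve $Y$. Let $T$ meet $Y$ in one node, of thickness $d_1$, and $Z$ in one node, of thickness $d_2$. Let $Y$ meet $Z$ in two nodes. Then $g=4$ and (G) holds. The curve is non-hyperelliptic: the nodes of $Y\cap Z$ belong to no separating pair, so a hyperelliptic involution would have to exchange $Y$ and $Z$ \cite[\S2.2]{Sch}.

The twist $T$ has weight $1$. The twists $Z$, $T\cup Y$ and $Y\cup Z$ have weight $0$, and the node $T\cap Z$ is a boundary node of each of them. The remaining twist has negative weight. An optimal packing assigns $\min(d_1,d_2)$ to $T$, and it can include a twist of weight $0$ exactly when $d_2>d_1$. So $X$ has a GIT-stable canonical model if and only if $d_2\le d_1$. Both cases occur for the same $\Xb$, since the nodes can be smoothed independently \cite{DM}.
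\end{example}

\subsection{Final Remarks}

The bound $4$ in (G) cannot be lowered to $3$. Let $g\ge9$, and let $\Xb$ consist of a smooth plane quartic $Z$ and a smooth curve $Z'$ of gonality at least $4$, meeting in one node $p$. The only optimal packing is the double twist on $Z$. Its function $f\in\F$ has $E(f)=-\mu$ and $\LL_f|_Z\simeq\omega_Z(-p)$. If $\LL_f$ is globally generated, it maps $Z$ onto a line with degree $3$, and the image of $Z'$ meets this line. The special cycle then has a point of multiplicity at least $4$, so it is unstable by \eqref{eq:mum}. Thus Theorem~\ref{thm:main}(a) fails for this curve.

Two cases are not settled here. When (G) fails, Proposition~\ref{prop:level} still applies, but we have not determined the minimum of $\Psi$. When $\Xb$ is hyperelliptic and (G) holds, the theorem constructs GIT-semistable models, but there may be further ones, coming from the wells of Lemma~\ref{lem:hyp}.

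\end{document}
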